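\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\newcommand{\mumu}{\boldsymbol{\mu}}

\title{Kummer double solids and invariant quartics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{We work with projective varieties over the field of complex numbers.}


\begin{document}

\begin{abstract}
Using Heisenberg-invariant quartics, we give a short proof of Cheltsov's theorem
on the equivariant birational super-rigidity of Kummer quartic double solids.
\end{abstract}

\maketitle

Let $J$ be the Jacobian of a smooth curve of genus $2$.
Twice the theta divisor embeds the quotient $J/\{\pm 1\}$ into $\mathbb{P}^3$,
and the image $\mathscr{S}$ is called a \emph{Kummer quartic surface}.
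Its singularities are $16$ ordinary double points, the images of the two-torsion points of $J$.

Translations by two-torsion points descend to $\mathscr{S}$ and extend to $\mathbb{P}^3$.
They form a subgroup $\mathbb{H}\cong\mumu_2^4$ of $\mathrm{PGL}_4(\mathbb{C})$,
which is transitive on $\mathrm{Sing}(\mathscr{S})$.
In suitable coordinates, $\mathbb{H}$ is generated by the linear maps
\begin{align*}
A_1\colon(x_0,x_1,x_2,x_3)&\mapsto(-x_0,x_1,-x_2,x_3),\\
A_2\colon(x_0,x_1,x_2,x_3)&\mapsto(-x_0,-x_1,x_2,x_3),\\
A_3\colon(x_0,x_1,x_2,x_3)&\mapsto(x_1,x_0,x_3,x_2),\\
A_4\colon(x_0,x_1,x_2,x_3)&\mapsto(x_3,x_2,x_1,x_0).
\end{align*}
For these classical facts, see \cite{Hudson} or \cite[\S 10.3]{Dolgachev}.

The \emph{Kummer quartic double solid} is the double cover $\pi\colon X\to\mathbb{P}^3$
with branch surface~$\mathscr{S}$.
It is a rational Fano threefold with $16$ ordinary double points,
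and $\mathrm{Cl}(X)\cong\mathbb{Z}^7$, see~\cite{Prokhorov}.
If $H$ is the pull back of a plane, then $H^3=2$ and $-K_X\sim 2H$.
The group $\mathrm{Aut}(X)$ is finite, and its action on $|H|$ gives a homomorphism
$$
\upsilon\colon\mathrm{Aut}(X)\to\mathrm{PGL}_4(\mathbb{C}),
$$
whose kernel is generated by the covering involution $\sigma$.

Our goal is to give a short proof of the following result of Cheltsov.

\begin{theorem}[{\cite[Theorem~17]{Cheltsov}}]
\label{theorem:main}
Suppose that a subgroup $G\subseteq\mathrm{Aut}(X)$ satisfies $\mathrm{Cl}^G(X)\cong\mathbb{Z}$
and $\mathbb{H}\subseteq\upsilon(G)$. Then $X$ is $G$-birationally super-rigid.
\end{theorem}

If the class of a Weil divisor $D$ is $\sigma$-invariant, then $2D\sim\pi^*\pi_*D$ is a multiple of $H$.
So the first condition is automatic when $\sigma\in G$, and we obtain

\begin{corollary}[{\cite{Cheltsov}}]
\label{corollary:main}
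If $\sigma\in G$ and $\mathbb{H}\subseteq\upsilon(G)$, then $X$ is $G$-birationally super-rigid.
\end{corollary}

Related results for other nodal quartic double solids are in
\cite{CheltsovPrzyjalkowskiShramov,Avilov15,Avilov}.
The last of these papers relies on Theorem~\ref{theorem:main} for the case of $16$ nodes.

The only earlier proof of Theorem~\ref{theorem:main} that we know is the one in \cite{Cheltsov}.
It is based on the configuration of ten quadrics, thirty lines and fifteen orbits of length $4$ attached to $\mathbb{H}$,
on the action of the normalizer of $\mathbb{H}$ on this configuration,
and on a description of the curves that the ten quadrics cut on $\mathscr{S}$.
Zero-dimensional centers of non-canonical singularities are divided there into five types, which are excluded one by one.
The last two types are treated by inversion of adjunction and Nadel vanishing on possibly singular K3 surfaces,
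and by Nadel vanishing on $X$.

We replace all this by a single observation: the linear system of $\mathbb{H}$-invariant quartic forms has no base points.
A general member of this system through a point contains the orbit of the point and contains no prescribed curve.
This excludes all zero-dimensional centers by one intersection number.
The same system shows that $4$ divides the degree of every invariant curve on which $\mathbb{H}$ acts generically freely,
so that sextics, the hardest case in the classification of curves in \cite{Cheltsov}, never arise.

The framework is still the method of Iskovskikh and Manin \cite{IskovskikhManin},
in the form given to it by Pukhlikov and Corti \cite{Pukhlikov,Corti};
the treatment of the Burkhardt quartic in \cite[\S 1]{CheltsovShramovFive} is an equivariant model for it.
From \cite{Cheltsov} we keep the degree bound for one-dimensional centers,
the list of curves in Lemma~\ref{lemma:curves}, the test curve in case (b) below,
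and the idea of testing an orbit of length $4$ with a surface that is singular along it.
We do not use any result of \cite{Cheltsov} without proving it.

Let us state the standard local results that we need.
Let $\mathcal{M}$ be a linear system on $X$ without fixed components,
let $M_1$ and $M_2$ be its general members, and let $n$ be a positive integer.
Suppose that $Z$ is a center of non-canonical singularities of the pair $(X,\frac{2}{n}\mathcal{M})$.
If $Z$ is a curve, then
\begin{equation}
\label{equation:curve}
\mathrm{mult}_Z(\mathcal{M})>\frac{n}{2}
\end{equation}
by \cite[Theorem~4.5]{KollarMori}. If $Z$ is a smooth point of $X$, then
\begin{equation}
\label{equation:smooth}
\mathrm{mult}_Z(M_1\cdot M_2)>n^2
\end{equation}
by \cite{Pukhlikov} or \cite[Corollary~3.4]{Corti}. If $Z$ is an ordinary double point of $X$, then
\begin{equation}
\label{equation:node}
\mathrm{ord}_Z(M_i)>\frac{n}{2}
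\end{equation}
by \cite[Theorem~3.10]{Corti} or \cite[Theorem~1.7.20]{CheltsovSurvey}.
Here $\mathrm{ord}_Z$ is the order of a local equation with respect to the maximal ideal of $\mathcal{O}_{X,Z}$.
It equals the coefficient of the exceptional quadric in the total transform on the blow up of $Z$.
All three inequalities are used in \cite{Cheltsov} as well.

Now we turn to the group $\mathbb{H}$.
It leaves invariant no line and no plane in $\mathbb{P}^3$.
Indeed, the group $\langle A_1,A_2\rangle$ acts on the coordinate axes of $\mathbb{C}^4$ by four distinct characters,
so an invariant subspace is a sum of axes, and $\langle A_3,A_4\rangle$ permutes the axes transitively.

A non-trivial element $g\in\mathbb{H}$ is represented either by one of the matrices $A_1$, $A_2$, $A_1A_2$,
or by a matrix with zero diagonal. In both cases the trace is zero.
Since $g$ is an involution, it is conjugate in $\mathrm{PGL}_4(\mathbb{C})$ to $\mathrm{diag}(1,1,-1,-1)$.
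Thus, its fixed locus $\mathrm{Fix}(g)\subset\mathbb{P}^3$ is a pair of skew lines,
and $g$ acts on the tangent space at any fixed point with eigenvalues $1$, $-1$, $-1$.

\begin{lemma}
\label{lemma:lines}
Let $g$ be a non-trivial element of $\mathbb{H}$.
Then each line in $\mathrm{Fix}(g)$ meets $\mathscr{S}$ in exactly four points.
In particular, its preimage in $X$ is irreducible.
\end{lemma}

\begin{proof}
Let $g$ be induced by the translation by $t\in J$.
It fixes the image of $x\in J$ if and only if $x+t=-x$, that is, $2x=t$.
The $16$ solutions of this equation give $8$ points of $\mathscr{S}$.
So neither line lies in the quartic $\mathscr{S}$, and each of them contains four of these points.
The preimage of the line is then a double cover of $\mathbb{P}^1$ with four simple branch points.
\end{proof}

The maps $A_1$, $A_2$, $A_3$, $A_4$ preserve each of the forms
$$
x_0^4+x_1^4+x_2^4+x_3^4,\quad
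x_0^2x_1^2+x_2^2x_3^2,\quad
x_0^2x_2^2+x_1^2x_3^2,\quad
x_0^2x_3^2+x_1^2x_2^2,\quad
x_0x_1x_2x_3.
$$
Let $\mathcal{F}$ be the linear system on $\mathbb{P}^3$ that they span.
It has no base points. Indeed, at a common zero of these forms some coordinate vanishes, say $x_0=0$.
Then $x_2x_3=x_1x_3=x_1x_2=0$, so only one coordinate is non-zero, and the first form does not vanish.
Hence $\mathcal{F}$ defines a finite morphism
$$
\phi\colon\mathbb{P}^3\to\mathbb{P}^4,
$$
which is constant on $\mathbb{H}$-orbits.
This is the classical map onto the Igusa quartic \cite[\S 10.3]{Dolgachev}, but we will not need to know its image.

\begin{lemma}
\label{lemma:points}
Let $F$ be a surface in $\mathcal{F}$, and let $P$ be a point of $F$. Then
$$
|\mathrm{Orb}_{\mathbb{H}}(P)|\cdot\mathrm{mult}_P(F)\geqslant 8.
$$
\end{lemma}

\begin{proof}
Let $K$ be the stabilizer of $P$ in $\mathbb{H}$. We may assume that $|K|\geqslant 4$.
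Every non-trivial element of $K$ has trace $-1$ on the cotangent space to $\mathbb{P}^3$ at $P$,
so the space of $K$-invariant covectors has dimension
$$
\frac{3-(|K|-1)}{|K|}=\frac{4}{|K|}-1.
$$
Therefore $|K|=4$, and this space is zero.
Near $P$, the surface $F$ is given by the invariant function $f/f^\prime$,
where $f$ is the equation of $F$, and $f^\prime$ is the equation of a member of $\mathcal{F}$ that misses $P$.
The differential of this function at $P$ is $K$-invariant, so it vanishes.
Thus $\mathrm{mult}_P(F)\geqslant 2$, while the orbit has length $4$.
\end{proof}

Recall that a reduced invariant curve is $\mathbb{H}$-irreducible if $\mathbb{H}$ is transitive on its components.

\begin{lemma}
\label{lemma:curves}
Let $C\subset\mathbb{P}^3$ be an $\mathbb{H}$-irreducible curve of degree at most $7$. Then
\begin{itemize}
\item[(a)] either $C=\mathrm{Fix}(g)$ for a non-trivial $g\in\mathbb{H}$,
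\item[(b)] or $C$ consists of four lines in one ruling of a smooth quadric.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that a component of $C$ lies in $\mathrm{Fix}(g)$ for a non-trivial $g\in\mathbb{H}$.
Since $\mathbb{H}$ is abelian and has no invariant lines, the curve $\mathrm{Fix}(g)$ is $\mathbb{H}$-irreducible.
This gives (a).

Otherwise, only finitely many points of $C$ have non-trivial stabilizers, and a general $F\in\mathcal{F}$ misses them.
Then the invariant zero-cycle $F\cdot C$ is a sum of orbits of length $16$.
So $16$ divides $4\deg(C)$, which gives $\deg(C)=4$.

Let $d\in\{1,2,4\}$ be the degree of a component of $C$, and let $K$ be its stabilizer in $\mathbb{H}$.
Then $|K|=4d$. Since $\mathbb{H}$ is abelian, $K$ preserves every component, and it acts faithfully on each of them.
An elementary abelian $2$-group acting faithfully on $\mathbb{P}^1$ has order at most~$4$, so $d\ne 2$.
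On a smooth curve of genus $1$ such a group has order at most $8$,
because it contains at most four translations, and the quotient by them is cyclic.
If $d=4$, then $C$ is an irreducible quartic, which is not planar because $\mathbb{H}$ has no invariant planes.
Its normalization then has genus at most $1$, contrary to $|K|=16$. Thus $d=1$.

So $C$ consists of four lines $\mathbb{P}(U_1),\ldots,\mathbb{P}(U_4)$, where $U_i\subset\mathbb{C}^4$.
The group $K\cong\mumu_2^2$ is not cyclic, so it fixes no point on these lines.
In other words, $U_1,\ldots,U_4$ are distinct irreducible subrepresentations of the preimage of $K$ in $\mathrm{GL}_4(\mathbb{C})$.
Hence any two of them are complementary, and $U_1\cong\mathbb{C}^4/U_3\cong U_2$.
This gives $\mathbb{C}^4\cong U_1\otimes\mathbb{C}^2$, with the trivial action on the second factor.
By Schur's lemma, $U_i=U_1\otimes v_i$ for some $v_i\in\mathbb{C}^2$.
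So our lines belong to one ruling of the Segre quadric $\mathbb{P}(U_1)\times\mathbb{P}^1\subset\mathbb{P}^3$.
\end{proof}

These three lemmas suffice for the theorem.

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
The class $H$ is not divisible in $\mathrm{Cl}(X)$,
because its restriction to a general surface in $|H|$ has self-intersection $2$.
So $H$ generates $\mathrm{Cl}^G(X)$.
By the equivariant Noether--Fano criterion \cite[Corollary~3.3.3]{CheltsovShramov},
the threefold $X$ is $G$-birationally super-rigid provided that $(X,\frac{2}{n}\mathcal{M})$ is canonical
for every $n>0$ and every non-empty $G$-invariant linear system $\mathcal{M}\subseteq|nH|$ without fixed components.

Suppose that such a pair has a center of non-canonical singularities $Z$, which is a curve or a point.
Let $\mathscr{Z}$ be the orbit of $Z$ under the group $G\cap\upsilon^{-1}(\mathbb{H})$.
All components of $\mathscr{Z}$ are centers of non-canonical singularities,
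and $\pi(\mathscr{Z})$ is the $\mathbb{H}$-orbit of $\pi(Z)$, because $\mathbb{H}\subseteq\upsilon(G)$.
Let $M_1$ and $M_2$ be general members of $\mathcal{M}$.

Suppose first that $Z$ is a point.
Put $P=\pi(Z)$, let $F$ be a general member of $\mathcal{F}$ through $P$, and put $D=\pi^*(F)$.
The members of $\mathcal{F}$ through $P$ have finite base locus $\phi^{-1}(\phi(P))$,
so $D$ contains no component of the one-cycle $M_1\cdot M_2$.
But $D$ contains $\mathscr{Z}$, and therefore
\begin{equation}
\label{equation:main}
8n^2=D\cdot M_1\cdot M_2\geqslant\sum_{O\in\mathscr{Z}}\big(D\cdot M_1\cdot M_2\big)_O.
\end{equation}
If $X$ is smooth at $Z$, then $\mathrm{mult}_O(D)\geqslant\mathrm{mult}_P(F)$ for all $O\in\mathscr{Z}$.
By \eqref{equation:smooth} and Lemma~\ref{lemma:points}, the sum in \eqref{equation:main} is strictly greater than
$$
|\mathrm{Orb}_{\mathbb{H}}(P)|\cdot\mathrm{mult}_P(F)\cdot n^2\geqslant 8n^2.
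$$
If $X$ is singular at $Z$, then $\mathscr{Z}$ consists of all $16$ singular points.
The threefold $X$ has multiplicity $2$ at each of them, so \cite[Theorem~14.9]{Matsumura} and \eqref{equation:node} give
$$
\big(D\cdot M_1\cdot M_2\big)_O\geqslant 2\,\mathrm{ord}_O(D)\,\mathrm{ord}_O(M_1)\,\mathrm{ord}_O(M_2)>\frac{n^2}{2},
$$
and the sum is again strictly greater than $8n^2$. Both cases contradict \eqref{equation:main}.

Thus $Z$ is a curve. Put $C=\pi(\mathscr{Z})$ and $m=\mathrm{mult}_Z(\mathcal{M})$.
Then $m>\frac{n}{2}$ by \eqref{equation:curve}, and
$$
2n^2=H\cdot M_1\cdot M_2\geqslant m^2\big(H\cdot\mathscr{Z}\big)>\frac{n^2}{4}\deg(C).
$$
So $\deg(C)\leqslant 7$, and Lemma~\ref{lemma:curves} applies. We choose a line $L\subset\mathbb{P}^3$ as follows.
\begin{itemize}
\item[(a)] If $C=\mathrm{Fix}(g)$, let $L$ be a general line that meets both components of $C$.
It meets $C$ in two points outside $\mathscr{S}$, and $\mathscr{Z}=\pi^{-1}(C)$ by Lemma~\ref{lemma:lines}.
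\item[(b)] If $C$ consists of four lines in one ruling of a quadric, let $L$ be a general line in the other ruling.
It meets $C$ in four points.
\end{itemize}
In both cases, the one-cycle $R=\pi^*(L)$ passes through at least four distinct points of $\mathscr{Z}$
at which $X$ is smooth.
Since $L$ moves, it does not lie in the image of the base locus of $\mathcal{M}$.
So a general $M\in\mathcal{M}$ contains no component of $R$, and
$$
2n=M\cdot R\geqslant 4m>2n.
$$
This contradiction proves the theorem.
\end{proof}

We finish with an application of the same proof to surfaces that are not Kummer quartics.

\begin{example}
\label{example:Heisenberg}
Let $F=\{f=0\}$ be a surface in $\mathcal{F}$ that has at most ordinary double points, and let
$$
X_F=\big\{w^2=f(x_0,x_1,x_2,x_3)\big\}\subset\mathbb{P}(1,1,1,1,2).
$$
Letting $A_1,\ldots,A_4$ act trivially on $w$, we lift $\mathbb{H}$ to $\mathrm{Aut}(X_F)$.

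Suppose that $F$ contains no $\mathbb{H}$-orbit of length $4$.
By the proof of Lemma~\ref{lemma:points}, this means that the stabilizers of points of $F$ have order at most $2$.
Let $L$ be a line in $\mathrm{Fix}(g)$ for a non-trivial $g\in\mathbb{H}$.
Its stabilizer has order $8$, so $|L\cap F|\geqslant 4$.
An element of this stabilizer outside $\langle g\rangle$ fixes a point of $L$, and this point is not in $F$.
Hence $L\not\subset F$, and Lemma~\ref{lemma:lines} holds for $F$.
In particular, no singular point of $F$ lies on such a line, so all singular points have orbits of length $16$.
The proof of Theorem~\ref{theorem:main} uses no other property of the branch surface, so the theorem holds for $X_F$.
By Lemma~\ref{lemma:points}, this applies to every smooth $F\in\mathcal{F}$.
In that case $\mathrm{Cl}(X_F)\cong\mathbb{Z}$, and therefore $X_F$ is $\mathbb{H}$-birationally super-rigid.

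The condition on orbits cannot be dropped.
Let $F$ be a general member of $\mathcal{F}$ through $[1:0:0:0]$, so that $f$ contains no fourth powers.
By Bertini's theorem, $F$ is smooth away from the four coordinate points, and these are ordinary double points.
The standard Cremona transformation lifts to the birational involution
$$
[x_0:x_1:x_2:x_3:w]\mapsto\Big[\frac{1}{x_0}:\frac{1}{x_1}:\frac{1}{x_2}:\frac{1}{x_3}:\frac{w}{x_0x_1x_2x_3}\Big]
$$
of $X_F$, cf.\ \cite[Remark~2.4]{Avilov}.
It is not biregular, and it commutes with $G=\mathbb{H}\times\langle\sigma\rangle$,
where $\sigma$ is the covering involution.
So $X_F$ is not $G$-birationally super-rigid, although $\mathrm{Cl}^G(X_F)$ has rank $1$.
\end{example}

\end{document}
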